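\documentclass[11pt]{article}

\title{Dense stable manifolds for generic billiards with a hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\area}{\operatorname{area}}

\begin{document}

\maketitle

\begin{abstract}
We prove that for a $C^\infty$-generic convex billiard table, the stable manifolds of hyperbolic periodic orbits are dense in every open set of trajectories that avoid an arc of the boundary. In particular, they are dense near every elliptic periodic orbit. Only the boundary of the table is perturbed. We do not prove density in the whole phase space, but we reduce it to excluding one kind of invariant annulus. The main tool is an estimate on Lagrangian spectral numbers for an area-preserving map of an open annulus without periodic points, which needs no regularity at the ends.
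\end{abstract}

\section{Statement of results}

A {\em table\/} is a compact convex domain in the plane whose boundary is smooth and has positive curvature. Its {\em phase space\/} $P$ is the open annulus of oriented lines that meet its interior. The {\em billiard map\/} $T:P\to P$ reflects a line at the point where it leaves the table; this is an area-preserving diffeomorphism. A periodic point is {\em hyperbolic\/} if the eigenvalues of the linearized return map are off the unit circle, and {\em elliptic\/} if they are not real. By {\em the stable manifolds\/} we mean the stable manifolds of all hyperbolic periodic points. A property is {\em generic\/} if it holds on a residual set of tables in the $C^\infty$ topology.

A problem going back to Poincar\'e asks whether the periodic orbits of a generic conservative system are dense. A weaker form asks the same about the orbits that are asymptotic to periodic ones. For smooth billiards both forms are open. The difficulty is that a change of the boundary affects every trajectory that hits the changed arc, at any angle, so perturbations cannot be localized in phase space. Our main result settles the weaker form in the interior of the trapped set of a billiard with a hole, however small the hole is.

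\begin{theorem}
\label{thm:hole}
A generic table has the following property. Let $J$ be any nonempty open arc of the boundary, and let $W\subset P$ be an open set such that no trajectory through $W$ has a reflection in $J$. Then the stable manifolds are dense in $W$, and so are the unstable manifolds.
\end{theorem}

The theorem applies in particular to small elliptic islands:

\begin{corollary}
\label{cor:elliptic}
For a generic table, every elliptic periodic orbit has a neighborhood in $P$ in which the stable manifolds and the unstable manifolds are both dense.
\end{corollary}

When arbitrary area-preserving perturbations are allowed, generic density of stable manifolds was proved by Franks--Le Calvez \cite{fl} on the sphere and by Xia \cite{xia} on closed surfaces. Generic density of periodic points followed in \cite{ai,cpz,eh}. For geodesic flows on surfaces, Irie \cite{irie} proved that closed geodesics are generically dense in the surface, and Liu--Ures \cite{lu} recently obtained density in the unit tangent bundle. For generic billiards, it is known that periodic orbits are nondegenerate \cite{ps}, that saddle connections are absent \cite{donnay,dop}, and that hyperbolic orbits have homoclinic points \cite{xz}; see \cite{bfls} for chaos in generic analytic tables. We know of no earlier $C^\infty$-generic density result on an open subset of the billiard phase space.

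Theorem~\ref{thm:hole} is a consequence of the following description of what can lie outside the closure of the stable manifolds.

\begin{theorem}
\label{thm:alternative}
For a generic table, one of the following holds:
\begin{itemize}
\item The stable manifolds are dense in $P$.
\item The complement of their closure is a nonempty disjoint union of open annuli without periodic points. For every nonempty open subset $U$ of one of these annuli, the reflection points of the trajectories through $U$ are dense in the boundary of the table.
\end{itemize}
\end{theorem}

\begin{remark}
We expect that the second alternative can be dropped, but we have not been able to exclude it. We also make no claim about the density of the periodic points themselves.
\end{remark}

\section{Billiards, annuli, and spectral numbers}

This section collects the facts about billiards and about curves in an annulus that enter the proofs.

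\subsection{The billiard map and its action}

We describe a table by its support function $h\in C^\infty(\R/2\pi\Z)$, which satisfies $h+h''>0$, and we label a boundary point by the angle $\psi$ of its outward normal. Write $e(\varphi)=(\cos\varphi,\sin\varphi)$. Let $(\varphi,p)$ denote the line $\langle\,\cdot\,,e(\varphi)\rangle=p$, oriented by $e(\varphi+\pi/2)$. The phase space is then
\[
P_h=\{-h(\varphi+\pi)<p<h(\varphi)\}.
\]
A reflection at the point $\psi$ with angle $\delta\in(0,\pi)$ is given by
\[
T_h\big(\psi-\delta,\;h(\psi)\cos\delta-h'(\psi)\sin\delta\big)
=\big(\psi+\delta,\;h(\psi)\cos\delta+h'(\psi)\sin\delta\big),
\]
cf.\ \cite{bm}. We regard $\psi$ and $\delta$ as functions of the incoming line. The map $\psi:P_h\to\R/2\pi\Z$ is a submersion, and each fiber is an arc joining the two boundary circles of $P_h$.

It suffices to prove our results, for each integer $R$, in the open set $\mc{T}$ of tables with $\max|h|<R$. Use $\varphi$ and $\sqrt{2(p+R)}$ as polar coordinates to regard $P_h$ as an annulus around the origin in $\R^2$. Then $\lambda=(p+R)\,d\varphi$ is a primitive of the standard area form. Extending $T_h$ by the identity gives a homeomorphism of $\R^2$ which depends continuously on $h$. On $P_h$ we have
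\[
T_h^*\lambda-\lambda=dS_h,\qquad S_h=2h(\psi)\sin\delta+2R\delta .
\]

Now let $h_t=h+t\eta$, and put $T_t=T_{h_t}$ and $S_t^{(k)}=\sum_{j=0}^{k-1}S_{h_t}\circ T_t^j$. For fixed $z$ we have
\begin{equation}
\label{eqn:variation}
\partial_tS_t^{(k)}(z)-\lambda\big(\partial_tT_t^k(z)\big)
=\sum_{j=0}^{k-1}2\eta(\psi_j)\sin\delta_j ,
\end{equation}
where $(\psi_j,\delta_j)$ are the successive reflections of $z$ in the table $h_t$. Indeed, when $S_h$ is written as a function of $\varphi_\pm=\psi\pm\delta$, its partial derivatives are $\pm(p_\pm+R)$, so the variations of the intermediate angles cancel.

If $\eta$ vanishes outside an open arc $J$, then any piece of trajectory with no reflection in $J$ is independent of $t$, and so is its action.

\subsection{Generic tables}

Let $\mc{G}\subset\mc{T}$ be the set of tables satisfying the following conditions:
\begin{description}
\item{(G1)} No periodic point in $P_h$ has a root of unity as an eigenvalue.
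\item{(G2)} No branch of a stable manifold is also a branch of an unstable manifold.
\item{(G3)} Every elliptic periodic point has nonzero first Birkhoff coefficient.
\end{description}

\begin{lemma}
$\mc{G}$ is residual in $\mc{T}$.
\end{lemma}

\begin{proof}
Condition (G1) is generic by \cite{ps}. Orbits of bounded period stay away from $\partial P_h$, locally uniformly in $h$. So near a table satisfying (G1) they are finite in number and vary smoothly. It therefore suffices to remove one saddle connection, or one vanishing Birkhoff coefficient, by a small perturbation.

For connections, compare \cite{donnay,dop}. Fix a point $z'$ on the connection, and let $Z$ be the closure of the set of reflection points of its trajectory. The set $Z$ is countable, and a trajectory is determined by two consecutive reflection points. Hence some other point $z$ of the connection has a reflection point outside $Z$. Choose $\eta\ge0$ which is positive there and vanishes near $Z$. The Melnikov potential $\sum_{j\in\Z}2\eta(\psi_j)\sin\delta_j$ is positive at $z$ and zero at $z'$. Since it is not constant, the connection splits for small $t\neq0$.

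For an elliptic orbit, choose $\eta\ge0$ vanishing to order exactly four at each of its reflection points. By \eqref{eqn:variation}, the return map is changed by the time $t$ map of a Hamiltonian whose Taylor series begins with a nonzero semidefinite quartic form, independent of $t$. The first Birkhoff coefficient changes by $t$ times a nonzero multiple of the mean of this form over an invariant ellipse of the linearized map, and this mean is nonzero.
\end{proof}

A fixed point is called {\em Moser stable\/} if it has arbitrarily small invariant disc neighborhoods on whose boundaries the map is minimal. For $h\in\mc{G}$, each elliptic point is Moser stable for its return map and is a limit of other periodic points \cite{sm}. Let $\hat P$ be the sphere obtained by adding a {\em pole\/} at each end of $P_h$. By Lazutkin's theorem \cite{laz}, the poles are Moser stable too. In particular, each stable manifold has compact closure in $P_h$.

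\subsection{The complement of the stable manifolds}

Let $X_h\subset\R^2$ be the union of $\R^2\setminus P_h$ and the closure of the stable manifolds. The map $T_h$ permutes the components of $\R^2\setminus X_h$. Since $P_h$ has finite area, each component is invariant under some iterate.

We use two classical results. The first follows from Brouwer's translation theorem and Poincar\'e recurrence: a homeomorphism of an open disc of finite area which preserves area and orientation has a fixed point. The second is due to Mather \cite{mather}.

\begin{proposition}
\label{prop:mather}
Let $g$ be a homeomorphism of the sphere which preserves area and orientation. Suppose that each periodic point is either a hyperbolic point near which the return map is smooth, or Moser stable. Suppose also that there are no saddle connections. If $D$ is an invariant simply connected domain with more than one boundary point, then $g$ fixes no prime end of $D$.
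\end{proposition}

The next lemma is the billiard version of an argument of Franks--Le Calvez \cite{fl}.

\begin{lemma}
\label{lem:annulus}
If $h\in\mc{G}$, then each component $O$ of $\R^2\setminus X_h$ is an open annulus containing no periodic point.
\end{lemma}

\begin{proof}
We first show that there cannot be three disjoint closed discs in $\hat P$, with boundaries in $O$, each of which contains a periodic point or a point of $\hat P\setminus O$.

Suppose that such discs exist. A disc which meets $\hat P\setminus O$ contains a pole or meets a stable manifold. A stable manifold cannot cross the boundary of the disc. So in all cases the $i$th disc contains a point $y_i$ which is a pole or a periodic point. Choose an iterate $g$ of $T_h$ which preserves $O$ and fixes $y_1,y_2,y_3$.

Remove from $\hat P$ the poles and the closures of the stable manifolds of the finitely many hyperbolic fixed points of $g$. Let $V$ be the component of the remaining set that contains $O$. Then $\hat P\setminus V$ has finitely many components, each a pole or a nontrivial continuum. Replace each nontrivial continuum by the cone on its circle of prime ends. This produces a sphere, to which $g|_V$ extends as an orientation-preserving homeomorphism.

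Every fixed point of the extension has index $1$. Those in $V$ are elliptic. Near a pole, $g$ changes $\psi$ by a small nonzero amount, so a pole has index $1$. By Proposition~\ref{prop:mather}, the only fixed point in an invariant cone is its apex, and this has index $1$. The points $y_i$ give three distinct fixed points, because the boundaries of the discs lie in $V$. This contradicts the Lefschetz formula.

There is no hyperbolic point in $O$, by definition. An elliptic point in $O$ would give infinitely many periodic points in $O$, and hence three discs as above. So $O$ has no periodic points. For the same reason, $\hat P\setminus O$ has at most two components. Finally, $O$ is not a disc, by Brouwer's theorem.
\end{proof}

From now on, a {\em circle\/} in an annulus means a smooth embedded noncontractible loop.

\begin{lemma}
\label{lem:circle}
Let $f$ be a diffeomorphism of an open annulus $O$ of finite area which preserves area and orientation and has no periodic points. Then every nonempty invariant open subset of $O$ contains a circle.
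\end{lemma}

\begin{proof}
A component of the subset is invariant under an iterate of $f$. If it contains no circle, add to it all the discs in $O$ bounded by its simple closed curves. The result is an open disc invariant under that iterate, and so it contains a periodic point.
\end{proof}

\subsection{Spectral numbers of circles}

Let $A$ be an open annulus with an area form $d\lambda$, and let $\tau$ generate the deck group of the universal cover $\tilde A$. Orient each circle $C$ according to $\tau$, and put $I(C)=\int_C\lambda$. A {\em marking\/} of $C$ is a primitive $u$ of $\lambda$ along the line $\tilde C\subset\tilde A$. Thus $u\circ\tau=u+I(C)$.

Let $f$ be a diffeomorphism of $A$ isotopic to the identity, with a lift $\tilde f$ and a function $S$ such that $f^*\lambda-\lambda=dS$. If $(C,u)$ is a marked circle, we give $fC$ the marking $(u+S)\circ\tilde f^{-1}$. Replacing $\tilde f$ by $\tau^{-m}\tilde f$ adds $mI(C)$ to this marking. For a compactly supported Hamiltonian diffeomorphism of $T^*S^1$, we always take the lift to be the identity, and $S$ to be zero, near both ends.

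Two marked circles with $I(C)=I(C')$ have a {\em spectral number\/} $\ell(C,C')\in\R$. For exact circles in $T^*S^1$, this is Viterbo's min-max value of the fundamental class for the difference of their generating functions \cite{viterbo}. For example, if $C$ and $C'$ are the graphs of $du$ and $du'$, then $\ell(C,C')=\max(u'-u)$.

In general, embed a compact annulus containing both circles in $T^*S^1$, preserving area and $\tau$, so that the circles become exact. Transport the markings by adding a primitive, on the universal cover, of the difference of the two $1$-forms. Two such embeddings differ by a Hamiltonian diffeomorphism, so the resulting number is well defined.

We need the following standard properties; see \cite{viterbo} and \cite[\S2]{mvz}.
\begin{description}
\item{(Shift)} $\ell(C,C)=0$. Adding constants $a$ and $a'$ to the two markings adds $a'-a$ to $\ell(C,C')$.
\item{(Triangle)} $\ell(C,C'')\le\ell(C,C')+\ell(C',C'')$.
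\item{(Naturality)} $\ell$ is unchanged by area-preserving embeddings of annuli which respect $\tau$.
\item{(Monotonicity)} Let $(C_t,u_t)$ be a smooth family of marked circles with $I(C_t)=I(C)$, and let $z_t$ be smooth parametrizations of the lines $\tilde C_t$. If
\[
\partial_t(u_t\circ z_t)-\lambda(\partial_tz_t)\ge c
\]
everywhere, then $\ell(C,C_t)-ct$ is nondecreasing.
\item{(Displacement)} Let $\Phi$ be generated by a Hamiltonian supported in a compact set $Q\subset T^*S^1$. If the time one map of a compactly supported function $H$ displaces $Q$, then $\ell(C,\Phi C)\le\max H-\min H$ for every circle $C$.
\end{description}
The last property is stated in \cite{mvz} for the zero section. Any circle can be moved there by a vertical translation followed by a Hamiltonian diffeomorphism. Note also that by Shift, $\ell(C,fC)$ does not depend on the marking of $C$.

\section{The key lemma}

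The following lemma says that, as measured by spectral numbers, suitable iterates of a map without periodic points act on all circles almost as a constant shift. The estimate is uniform in the circles, which may be arbitrarily close to the ends.

\begin{lemma}
\label{lem:key}
Let $O$ be an open annulus with an area form $d\lambda$ of finite total area. Let $f$ be a diffeomorphism of $O$ isotopic to the identity, with a lift $\tilde f$ and with $f^*\lambda-\lambda=dS$. If $f$ has no periodic points, then there is an irrational number $\alpha$ with the following properties.
\begin{description}
\item{(a)} Let $K\subset O$ be a compact essential annulus, and let $\theta:\tilde K\to\R$ be continuous with $\theta\circ\tau=\theta+1$. If $k_i\to\infty$, and if $z_i$ and $\tilde f^{k_i}(z_i)$ lie in $\tilde K$, then
\[
\lim_{i\to\infty}\frac{\theta(\tilde f^{k_i}(z_i))-\theta(z_i)}{k_i}=\alpha .
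\]
\item{(b)} If $m/n<\alpha$ is a continued fraction convergent of $\alpha$ with $n\ge100$, then for any two circles $C,C'\subset O$,
\[
\big|\ell(C,f^nC)+mI(C)-\ell(C',f^nC')-mI(C')\big|\le\frac{1000\area(O)}{n}.
\]
\end{description}
\end{lemma}

\begin{proof}
Rescale so that $\area(O)=1$. A {\em line\/} in $O$ will mean a properly embedded copy of $\R$ joining the two ends. We use the line translation theorem of B\'eguin--Crovisier--Le Roux \cite{bcl}, together with their characterization of irrational pseudo-rotations as the maps without periodic points:

\begin{proposition}
\label{prop:lines}
Let $f$ be an area-preserving homeomorphism of an open annulus of finite area which is isotopic to the identity and has no periodic points, and let $\tilde f$ be a lift. Then there is an irrational $\alpha$ such that for every $N$ there is a line $\Gamma$ for which $\Gamma,f\Gamma,\ldots,f^N\Gamma$ are disjoint. Moreover the lifts $\tau^j\tilde f^k\tilde\Gamma$, for $j\in\Z$ and $0\le k\le N$, are ordered in the same way as the numbers $k\alpha+j$.
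\end{proposition}

The line has a neighborhood whose first $N$ iterates are disjoint, so we may take it to be smooth.

To prove (a), let $m/n<\alpha$ be any rational number. Choose $\Gamma$ with $N=n$, and let $\Pi$ be the side of $\tilde\Gamma$ containing $\tau\tilde\Gamma$. Then $\tilde f^n\Pi\subset\tau^m\Pi$, so $\tilde f^{kn}\Pi\subset\tau^{km}\Pi$ for all $k\ge0$. On $\tilde K$, the function $\theta$ differs by a bounded amount from the largest $j$ such that the point lies in $\tau^j\Pi$. So the lower limit in (a) is at least $m/n$. Rational numbers greater than $\alpha$ bound the upper limit in the same way.

The proof of (b) has three steps. Write $F=f^n$ and $\tilde F=\tau^{-m}\tilde f^n$.

\medskip

{\em Step 1. Thin sectors.} Choose $\Gamma$ with $N=n^2$. Label the lifts of $\Gamma,\ldots,f^{n-1}\Gamma$ in increasing order as $\Gamma_j$, $j\in\Z$. We use the same names for their projections to $O$.

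Since $m/n$ is a convergent, the positive number $n\alpha-m$ is smaller than every gap between the numbers $k\alpha+j$ with $0\le k<n$. Hence $\tilde F\Gamma_j$ lies strictly between $\Gamma_j$ and $\Gamma_{j+1}$. Since $0<\alpha-m/n<n^{-2}$, each of these gaps is less than $2/n$.

Let $a$ be the signed area between $\tilde\Gamma$ and $\tilde f\tilde\Gamma$. By area preservation, the signed area between $\tilde\Gamma$ and $\tau^j\tilde f^k\tilde\Gamma$ is $ka+j$ for $0\le k\le N$. So $Na$ and $N\alpha$ lie between the same consecutive integers, which gives $|a-\alpha|<n^{-2}$. It follows that the sector between $\Gamma_j$ and $\Gamma_{j+1}$ has area less than $3/n$. Let $w>0$ be the least area of a sector.

\medskip

{\em Step 2. Replacing the ends.} Identify $O$ smoothly with $S^1\times\R$ so that the $\Gamma_j$ are vertical. Choose a product annulus $K=S^1\times[-r,r]$ containing $C$ and $C'$, with $\area(O\setminus K)<w/10$. Choose a larger product annulus $K'$ which contains $K\cup F(K)$ in its interior and whose boundary is transverse to the lines $F\Gamma_j$.

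There are area-preserving coordinates $(x,y)\in\R/\Z\times[0,b]$ on $K'$, where $9/10<b\le1$, in which $\Gamma_j\cap K'$ is a vertical segment $x=x_j$. The gaps satisfy
\[
9w/10<x_{j+1}-x_j<6/n.
\]
Use these coordinates to regard $K'$ as a subset of $T^*S^1=\R/\Z\times\R$, and let $\gamma_j$ be the whole line $x=x_j$.

The component of $F\Gamma_j\cap K'$ containing $F(\Gamma_j\cap K)$ is an arc crossing $K'$ inside the strip $x_j<x<x_{j+1}$. Prolong it through the collars $-1\le y\le0$ and $b\le y\le b+1$, staying in $x_j\le x<x_{j+1}$, so that it merges with $\gamma_j$ before leaving the collars. Call the resulting line $\gamma_j'$. The area $a_j$ between $\gamma_j$ and $\gamma_j'$ in the lower collar can be prescribed arbitrarily in $(0,x_{j+1}-x_j)$.

The lines $\gamma_j$ cut the region between $y=-1$ and $K$ into cells $Q_j$. Likewise, the lines $\gamma_j'$ cut the region between $y=-1$ and $F(K)$ into cells $Q_j'$. If $e_j$ and $e_j'$ are the areas of the parts of these cells in $K'$, then
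\[
\area(Q_j')-\area(Q_j)=a_{j+1}-a_j+e_j'-e_j .
\]
The map $F$ takes the lower component of $O\setminus K$ to the lower component of $O\setminus F(K)$. So, summing over one period, $\sum e_j=\sum e_j'<w/10$. Starting from $a_0=w/2$, we can therefore choose periodic values $a_j\in(2w/5,3w/5)$ such that $\area(Q_j')=\area(Q_j)$ for all $j$. Do the same in the upper collar.

Now extend $F|_K$ to a diffeomorphism of $T^*S^1$ which takes $\gamma_j$ to $\gamma_j'$, is compactly supported in $-1<y<b+1$, and preserves area near the boundaries of the cells. Moser's theorem, applied in each cell, corrects this to an area-preserving extension $\Phi_0$. The lift of $\Phi_0$ which is the identity near both ends extends $\tilde F|_{\tilde K}$. It takes the strip $x_j\le x\le x_{j+1}$ into $x_j\le x\le x_{j+2}$, so it changes $x$ by at most $12/n$.

The flux of $\Phi_0$ is the area between $\gamma_0$ and $\gamma_0'$, which is at most $18/n$. Cancel it by composing with a shear $(x,y)\mapsto(x-s(y),y)$, where $s$ is supported in $(2,4)$ and $0\le s\le12/n$. We obtain a Hamiltonian diffeomorphism $\Phi$, compactly supported in $-1<y<4$, such that
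\begin{equation}
\label{eqn:extension}
\tilde\Phi=\tilde F\ \text{ on }\tilde K,\qquad |x\circ\tilde\Phi-x|\le12/n .
\end{equation}

Since $K$ is connected, the action functions of $\Phi$ and $F$, expressed in the same coordinates, differ on $K$ by a constant $\kappa$. By Naturality and Shift,
\begin{equation}
\label{eqn:kappa}
\ell(L,f^nL)+mI(L)=\ell(L,\Phi L)+\kappa
\end{equation}
for every circle $L\subset K$.

\medskip

{\em Step 3. Fragmentation.} Choose an integer $M$ with $12/n<1/(2M)<24/n$, and consider the rectangles
\[
R_i=\Big(\frac{i-1}{2M},\frac{i+1}{2M}\Big)\times(-1,4).
\]
By \eqref{eqn:extension}, $\Phi$ takes the middle vertical segment of $R_i$ into $R_i$. Since $\Phi$ has zero flux, the image cuts $R_i$ into two pieces of equal area. By Moser's theorem, there is an area-preserving diffeomorphism compactly supported in $R_i$ which agrees with $\Phi$ near this segment.

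Let $\Phi_1$ be the product of these diffeomorphisms over all odd $i$. Then $\Phi_2=\Phi_1^{-1}\Phi$ is the identity near the lines $x=i/(2M)$ with $i$ odd, so it is compactly supported in the union of the $R_i$ with $i$ even. Thus each of $\Phi_1^{\pm1}$ and $\Phi_2^{\pm1}$ is generated by a Hamiltonian with compact support in a disjoint union of open rectangles of width $1/M$ and height $5$.

Such a compact set is displaced vertically by a function $H(x)$ which has slope $5$ on the projection of the set and falls back in the gaps. We can arrange that $0\le H\le5/M<240/n$, and cut $H$ off for large $|y|$. By Displacement and Triangle, both $\ell(L,\Phi L)$ and $\ell(\Phi L,L)$ are at most $480/n$. Their sum is at least $\ell(L,L)=0$. Hence $|\ell(L,\Phi L)|\le480/n$ for every circle $L$. Applying \eqref{eqn:kappa} to $L=C$ and $L=C'$ proves (b).
\end{proof}

\begin{remark}
For smooth pseudo-rotations of projective spaces, an estimate of this kind for the spectral norm is due to Ginzburg--G\"urel \cite{gg}. It does not apply here, because collapsing the ends of $O$ only gives a homeomorphism of the sphere. Fragmentation is used to bound spectral invariants on surfaces in \cite{sey}. Below we play the estimate against a definite gain of action. Arguments which set an asymptotic bound on spectral invariants against a strict inequality appear in \cite{ch,irie}, and for pseudo-rotations in \cite{cs}. We use Lagrangian invariants because they can be computed in any annulus containing the two curves. This lets us compare two maps whose invariant annuli are different.
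\end{remark}

\section{Proofs of theorems}

\begin{proof}[Proof of Theorem~\ref{thm:alternative}]
{\em Step 1. The residual set.} Fix a countable basis of open arcs $J$ in $\R/2\pi\Z$. For each one, fix a smooth function $\eta_J\ge0$ which is positive exactly on $J$. Let $\mc{G}'$ be the set of $h\in\mc{G}$ such that:
\begin{description}
\item{(i)} $h+t\eta_J\in\mc{G}$ whenever $J$ is a basic arc, $t$ is rational, and $h+t\eta_J\in\mc{T}$.
\item{(ii)} Each compact set disjoint from $X_h$ is disjoint from $X_{h'}$ for all $h'\in\mc{G}$ close enough to $h$.
\end{description}
Condition (i) is residual because translates of meager sets are meager. For (ii), note that hyperbolic points and compact pieces of their stable manifolds persist under perturbation. So for each open disc $B$, the set of $h\in\mc{G}$ with $X_h\cap B\neq\emptyset$ is open in $\mc{G}$. Its boundary in $\mc{G}$ is nowhere dense, and (ii) holds off the union of these boundaries over a countable basis of discs. Thus $\mc{G}'$ is residual.

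Let $h\in\mc{G}'$, and let $O$ be a component of $\R^2\setminus X_h$. By Lemma~\ref{lem:annulus}, $O$ is an annulus without periodic points. Assume, for a contradiction, that the trajectories through some nonempty open set $U\subset O$ have no reflection in some open arc.

Let $E$ be the bounded component of $\R^2\setminus O$. A circle in $O$ surrounds a point of $X_h$. It therefore surrounds either the bounded component of $\R^2\setminus P_h$ or a whole stable manifold. So $E$ contains a point $o$ which is the origin or a hyperbolic periodic point. Choose $q\ge1$ such that $f=T_h^q$ preserves $O$ and fixes $o$. Since $f$ is a homeomorphism of $\R^2$, it preserves $E$, and so $f|_O$ is isotopic to the identity.

\medskip

{\em Step 2. The choice of an arc.} We claim that there are a basic arc $J$ and a compact essential annulus $K\subset O$ such that:
\begin{description}
\item{(iii)} Some trajectory through $O$ has a reflection in $J$.
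\item{(iv)} For every $n$ there is a circle $C_n\subset O$ whose points have none of their first $nq$ reflections in $J$.
\item{(v)} There are arbitrarily long $f$-orbit segments which begin and end in $K$ and have no reflection in $J$.
\end{description}

{\em Case A: every boundary point is a reflection point of some trajectory through $O$.} Choose a basic arc $J$ which the trajectories through $U$ avoid. Then (iii) holds. By Lemma~\ref{lem:circle}, the set $\bigcup_{k\in\Z}f^k(U)$ contains a circle $C$, and we take $C_n=C$ for all $n$. Choose $K$ to contain $C$ and a neighborhood of a recurrent point in $U$. This gives (v).

{\em Case B: no trajectory through $O$ is reflected at the point $\psi_0$.} Let $D=O\cup E$, an open disc. The set $\psi^{-1}(\psi_0)\cup(\R^2\setminus P_h)$ is connected, unbounded, and disjoint from each $T_h^j(O)$. Hence it is disjoint from each $T_h^j(D)$. We therefore have inclusions
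\[
\bigcup_{j=0}^{q-1}\psi(T_h^jE)\ \subset\ \bigcup_{j=0}^{q-1}\psi(T_h^jD)\ \subset\ (\R/2\pi\Z)\setminus\{\psi_0\}.
\]
The first set is compact and nonempty, and the second is open. Since $\R/2\pi\Z$ is connected, they are different. Choose a basic arc $J$ whose closure lies in the second set and misses the first. Then (iii) holds.

Choose a closed disc $\Delta\supset E$, bounded by a circle in $O$, whose points have none of their first $q$ reflections in $\overline J$. Since $E$ is invariant, a circle $C_n\subset\Delta\setminus E$ close enough to $E$ has its first $n$ iterates under $f$ in $\Delta$. This gives (iv).

For (v), choose for each $k$ a point of $\Delta\setminus E$ which is recurrent in both time directions and stays in $\Delta$ from time $-k$ to time $k$. If the orbit of one of these points never leaves $\Delta$, take $K$ to contain a neighborhood of that point. Otherwise, by recurrence, each of these orbits leaves $\Delta$ in both time directions. Its maximal segment in $\Delta$ through time zero then begins and ends in the set
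\[
\{z\in\Delta\mid f(z)\notin\operatorname{int}\Delta\ \text{ or }\ f^{-1}(z)\notin\operatorname{int}\Delta\}.
\]
This is a compact subset of $O$, and we take $K$ to contain it. In either situation we also require $\partial\Delta\subset K$. This proves the claim.

\medskip

{\em Step 3. The perturbation.} By (iii) and Lemma~\ref{lem:circle}, there is a circle in $O$ all of whose points have a reflection in $J$ at some time. By compactness these times can be taken to be bounded. Applying a negative power of $f$, we obtain a circle $C'\subset O$ and an integer $N$ such that every point of $C'$ has one of its first $Nq$ reflections in $J$. Enlarge $K$ so that its interior contains $C'$ and $f(C')$.

Put $h_t=h+t\eta_J$ and $f_t=T_{h_t}^q$. Let $o_t$ be the continuation of the fixed point $o$; if $o$ is the origin, then $o_t=o$. By (i) and (ii), we can choose $c>0$ and a small rational number $t_1>0$ such that:
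\begin{itemize}
\item For $t\in[0,t_1]$, we have $h_t\in\mc{T}$, and $K$ lies in $P_{h_t}$ and surrounds $o_t$.
\item For $t\in[0,t_1]$ and $z\in C'$, the sum in \eqref{eqn:variation} with $\eta=\eta_J$ and $k=Nq$ is at least $c$.
\item The table $h_{t_1}$ lies in $\mc{G}$, the annulus $K$ is disjoint from $X_{h_{t_1}}$, and $f_{t_1}(C')\subset K$.
\end{itemize}
Let $O_1$ be the component of $\R^2\setminus X_{h_{t_1}}$ containing $K$. It is invariant under $f_{t_1}$, and by Lemma~\ref{lem:annulus} it is an annulus without periodic points. The annulus $K$ is essential in $O_1$, because it surrounds $o_{t_1}\notin O_1$.

We next check that $C_n\subset O_1$ for all $n$. In Case A this holds because $C\subset K$. In Case B, each $f_t$ agrees with $f$ near $\Delta$, so $o_t=o$. Since $\partial\Delta$ is a circle in $O_1$, the set $E_1=\Delta\setminus O_1$ is the bounded component of $\R^2\setminus O_1$. So $E_1$ is invariant under $f_{t_1}$, and $f_{t_1}=f$ near $E_1$.

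Suppose that $z\in\Delta$ lies on a stable manifold for the table $h_{t_1}$. Then $z\in E_1$, so its forward orbit is the same under both maps and converges to a hyperbolic periodic orbit of $f$. Thus $z\in X_h\cap\Delta\subset E$. Taking closures gives $X_{h_{t_1}}\cap\Delta\subset E$. The connected set $\Delta\setminus E$ therefore lies in $O_1$, and it contains $C_n$.

\medskip

{\em Step 4. Comparison of the two annuli.} Each $f_t$ is a homeomorphism of the annulus $A_t=\R^2\setminus\{o_t\}$. Choose lifts $\tilde f_t$ continuously in $t$, and use the action functions $S_t^{(q)}$. Lemma~\ref{lem:key} applies to $f$ on $O$ and to $f_{t_1}$ on $O_1$.

The two numbers $\alpha$ given by the lemma are equal. Indeed, the segments in (v) are orbit segments of every $f_t$. The displacement in $\tilde K$ between the endpoints of a lift of such a segment is continuous in $t$ and can only change by integers, so it is constant. Now apply Lemma~\ref{lem:key}(a).

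For $L=C'$ or $L=C_n$, define
\[
\ell_t^n(L)=\ell(L,f_t^nL),
\]
computed in $A_t$. By Naturality, this can be computed in $O$ when $t=0$, and in $O_1$ when $t=t_1$. For $t$ near any given parameter $t_*$, it can also be computed in a fixed annulus, namely the complement of a small closed disc around $o_{t_*}$. So Monotonicity applies to the family $f_t^nL$, and the quantity to be bounded below is \eqref{eqn:variation} with $k=nq$.

On $C_n$ this quantity vanishes, by (iv). On $C'$ it is at least $c$ when $n\ge N$, since all terms of the sum are nonnegative. Therefore
\begin{equation}
\label{eqn:gain}
\ell_{t_1}^n(C_n)=\ell_0^n(C_n),\qquad
\ell_{t_1}^n(C')\ge\ell_0^n(C')+ct_1\qquad(n\ge N).
\end{equation}

On the other hand, let $m/n<\alpha$ be a convergent with $n\ge\max(N,100)$. Apply Lemma~\ref{lem:key}(b) to the circles $C'$ and $C_n$, once in $O$ and once in $O_1$, and subtract. The terms $mI(C')$ and $mI(C_n)$ cancel, and \eqref{eqn:gain} gives
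\[
ct_1\le\frac{1000\,(\area(O)+\area(O_1))}{n}.
\]
Since $\alpha$ is irrational, $n$ can be taken arbitrarily large, while $c$ and $t_1$ are fixed. This is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hole}]
If the stable manifolds were not dense in $W$, then $W$ would meet a component $O$ of the complement of their closure. The trajectories through $U=W\cap O$ have no reflection in $J$, contrary to Theorem~\ref{thm:alternative}. Reversing the orientation of lines conjugates $T$ to $T^{-1}$ and preserves the set of reflection points of each trajectory. This gives the statement for unstable manifolds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:elliptic}]
By (G1), (G3), and Moser's twist theorem, an elliptic periodic orbit has arbitrarily small invariant open neighborhoods $W$. The orbit has finitely many reflection points. So if $W$ is small, the trajectories through $W$ avoid an arc of the boundary, and Theorem~\ref{thm:hole} applies.
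\end{proof}

\end{document}
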